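# Exact ground state of the quantum entropy action on networks and its Einstein–Hilbert limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bianconi has proposed to couple the metric of a higher-order network to matter and gauge fields through a quantum relative entropy. We solve this theory for the metric, in the absence of matter fields, for the one version of its action that is bounded below. On every network, at every coupling and for every Abelian or non-Abelian gauge field, the action has a unique minimizer among all metric matrices. We find it in closed form. The minimum is a spectral action whose cutoff function is universal and decays exponentially. On unweighted networks that approximate a closed Riemannian four-manifold, the minimum reproduces the Einstein–Hilbert and Yang–Mills actions, with positive couplings and a controlled error, although no curvature term is put into the action. On complexes with 2-cells the theory instead has a geometric phase transition: at strong coupling it favours metrics that mix gradient and curl modes.

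## 1. Introduction

Black hole thermodynamics suggests that gravity may follow from an entropy [1, 2]. Bianconi [3] gave this idea a discrete form. In her theory a cell complex carries a metric matrix, while the fields induce a second metric through the topological Dirac operator [4]. The action contains the quantum relative entropy of the two.

The main result of Ref. [3] is a set of coupled equations of motion. Their derivation assumes that the metric commutes with its variation, and they are reduced to explicit form only in the vacuum, where the induced metric is the identity. Among the questions left open are the relation to the Einstein equations, the existence of geometric phase transitions, and the inclusion of non-Abelian gauge fields.

Later work moved to the continuum, where the Gravity from Entropy theory [5] and its developments [6, 7] do have an Einstein limit. There, however, the Ricci scalar and the Ricci and Riemann tensors are placed in the induced metric by postulate. To our knowledge the discrete theory has not been solved at nonzero coupling, and no gravitational action has been derived from it.

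Here we take both steps. We minimize the discrete action exactly on an arbitrary network, with no assumption of commutativity or weak coupling (Theorem 1). We prove that 2-cells cause a phase transition that networks do not have (Theorem 2). We then obtain the Einstein–Hilbert and Yang–Mills actions as the continuum limit of the minimum (Theorem 3).

The last step builds on known ideas. That a spectral action contains gravity and gauge theory is due to Chamseddine and Connes [8]. Chamseddine, Connes and van Suijlekom [9] showed that a different entropy, that of a fermionic thermal state, is a spectral action with a universal cutoff function. Filk [10] suggested building an Einstein action from the spectrum of a graph Laplacian. Kelly, Trugenberger and Biancalana [11] proved convergence to the Einstein–Hilbert action for an action defined through a discrete curvature. We also use the eigenvalue estimates of Burago, Ivanov, Kurylev and Lu [12, 13]. Our contribution is to prove that the nonlinear action of Ref. [3] produces a spectral action by itself, and to determine which one.

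Sec. 2 sets up the action and its exact equations of motion. Sec. 3 gives the ground state of a network, Sec. 4 the phase transition and Sec. 5 the continuum limit. We conclude in Sec. 6. The proofs are in the Appendices.

## 2. Network geometry and the entropic action

### 2.1. Metric, gauge fields and Dirac operator

Consider a finite cell complex with $N_n$ cells of dimension $n$, complex cochain spaces $C^n$ and boundary matrices $B_n$. A *network* is a complex of dimension one.

On a network we allow a $U(r)$ gauge field. Cochains then take values in $\mathbb C^r$, and
$$
(B_1^\dagger\psi)_{[i,j]}=\psi_j-U_{ji}\psi_i,\qquad U_{ji}\in U(r).
$$
For $r=1$ this is the minimal substitution of Ref. [3], up to a phase on each edge that can be absorbed in the basis of $C^1$. On complexes of higher dimension we set the gauge fields to zero, so that $B_nB_{n+1}=0$.

As in Ref. [3], the metric is $\mathcal G=\bigoplus_n\mathcal G_n$, where each $\mathcal G_n$ is an arbitrary positive definite Hermitian matrix on $C^n$. The Dirac operator is
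$$
\mathbf D=\mathbf d+\mathbf d^\dagger,\qquad \mathbf d|_{C^{n-1}}=\mathcal G_n^{-1/2}B_n^\dagger\mathcal G_{n-1}^{1/2}.
$$

### 2.2. The action

The two actions of Ref. [3] are
$$
\mathcal S_\pm=\sigma\,\mathrm{Tr}\ln\mathcal G+\mathrm{Tr}\,\mathcal G(\ln\mathcal G\mp\ln\mathbf G)-\mathrm{Tr}\,\mathcal G,
\qquad \mathbf G=1+c_0\mathbf D^2+\mathbf M .
$$
The term $\mathbf M$ is quadratic in the bosonic and fermionic spinors $\Phi,\Psi$. Hence $\Phi=\Psi=0$ solves the matter equations. We work in this sector, with $c_0>0$, and return to matter in Sec. 3.3.

Only one of these actions can have a ground state. If $\sigma>0$, the scaling $\mathcal G\to a\mathcal G$ leaves $\mathbf D$ unchanged and sends $\mathcal S_\pm$ to $-\infty$ as $a\to0$. If $\sigma=0$ and $B_1\ne0$, scaling $\mathcal G_1$ alone does the same to $\mathcal S_+$. We therefore study $\mathcal S_-$ at $\sigma=0$:
$$
\mathcal S(\mathcal G)=\mathrm{Tr}\,h(\mathcal G)+\mathrm{Tr}\,\mathcal G\ln(1+c_0\mathbf D^2),\qquad h(x)=x\ln x-x. \tag{1}
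$$
We write $\mathcal E=\inf_{\mathcal G}\mathcal S$.

### 2.3. Exact equations of motion

On a network put $b=\sqrt{c_0}\,B_1^\dagger$, $X=\mathcal G_0$, $Y=\mathcal G_1$, and
$$
d=Y^{-1/2}bX^{1/2},\qquad u=d^\dagger d,\qquad \tilde u=dd^\dagger .
$$
The action is then
$$
\mathcal S=\mathrm{Tr}\,h(X)+\mathrm{Tr}\,h(Y)+J_b(X,Y),\qquad
J_b=\mathrm{Tr}\,X\ln(1+u)+\mathrm{Tr}\,Y\ln(1+\tilde u). \tag{2}
$$

For $0\le t\le1$ let $T=(1+tu)^{-1}$, $\tilde T=(1+t\tilde u)^{-1}$ and $\phi=dT=\tilde Td$. Stationarity under all Hermitian variations gives (Appendix A)
$$
-X\ln X=\mathcal T_0:=\{\ln(1+u),X\}+\int_0^1\big(\phi^\dagger Y\phi-t\,d^\dagger\phi X\phi^\dagger d\big)\,dt, \tag{3}
$$
$$
Y\ln Y=\mathcal T_1:=\int_0^1\big(\phi X\phi^\dagger-t\,d\phi^\dagger Y\phi d^\dagger\big)\,dt. \tag{4}
$$

## 3. The ground state of a network

### 3.1. The spectral metric

Suppose first that $X$ is a function of $b^\dagger b$ and $Y$ a function of $bb^\dagger$. On zero modes, Eqs. (3) and (4) force the eigenvalue 1. On a pair of modes with eigenvalue $z>0$ they read
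$$
\ln x+\ln(1+u)+q\Big(1+\frac yx\Big)=0,\qquad
\ln y+\ln(1+u)-q\Big(1+\frac xy\Big)=0, \tag{5}
$$
where $u=zx/y$ and $q=u/(1+u)$.

Put $\tau=\ln(y/x)$. Subtracting the two equations gives $\tau=4q\cosh^2(\tau/2)>0$. Therefore Eq. (5) is equivalent to
$$
z=\frac{\tau}{(1+e^{-\tau})^2-\tau e^{-\tau}},\qquad
y=\Big(1-\frac{\tau}{4\cosh^2(\tau/2)}\Big)\exp\frac{\tau}{1+e^{\tau}},\qquad
x=e^{-\tau}y. \tag{6}
$$

We have $\partial_\tau(1/z)\le e^{-\tau}-\tau^{-2}<0$. Also $z\sim\tau/4$ at zero and $z\sim\tau$ at infinity. So $\tau\mapsto z$ is an analytic diffeomorphism of $[0,\infty)$, and Eq. (5) has exactly one solution $x(z),y(z)$. It is analytic, with $x(0)=y(0)=1$. Define
$$
\chi(z)=x(z)+y(z)-1. \tag{7}
$$

Multiplying the equations in (5) by $x$ and $y$ and adding them shows that the pair of modes contributes $-(x+y)=-1-\chi(z)$ to the action. Differentiating this stationary value in $z$ gives $\chi'=-(x+y)(1-q)e^{-\tau}$. Since $z-\tau=O(\tau^2e^{-\tau})$, we obtain
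$$
\chi(0)=1,\qquad 0<\chi(z)\le Ce^{-z},\qquad 0<-\chi'(z)\le Ce^{-z}. \tag{8}
$$
By Eq. (6), all higher derivatives of $\chi$ decay exponentially as well.

### 3.2. Global minimality

At strong coupling the action (2) is not convex, even for $1\times1$ matrices. Its symmetry therefore does not by itself imply that a minimizer commutes with the Laplacians. Our main result is that it does.

**Theorem 1.** *Let $b:\mathcal H_0\to\mathcal H_1$ be any linear map between finite-dimensional Hilbert spaces. For all $X>0$ and $Y>0$ the action (2) satisfies*
$$
\mathcal S(X,Y)\ \ge\ -\dim\mathcal H_1-\mathrm{Tr}\,\chi(b^\dagger b).
$$
*Equality holds if and only if $X=x(b^\dagger b)$ and $Y=y(bb^\dagger)$. The Hessian at this point is positive definite.*

The proof is in Appendix B. Thus on every network, for every gauge field and every $c_0>0$, the unique ground state and its action are
$$
\mathcal G_\star=x(c_0B_1B_1^\dagger)\oplus y(c_0B_1^\dagger B_1),\qquad
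\boxed{\ \mathcal E=-rN_1-\mathrm{Tr}\,\chi(c_0B_1B_1^\dagger)\ }. \tag{9}
$$
In particular, $\mathcal E$ is analytic in $c_0$.

### 3.3. Gauge and matter fields

The link variables range over a compact set, so Eq. (9) attains a minimum over them. With $\Phi=\Psi=0$, this gives a simultaneous solution of the metric, gauge and matter equations on every network.

Since the Hessian is positive definite, the implicit function theorem applies to the full action $\mathcal S_-$. Fix the network and the gauge field. For small $\sigma\ge0$ and small prescribed spinors, there is exactly one stationary metric near $\mathcal G_\star$, and it is a strict local minimum. Because $\mathcal G_\star$ commutes with $\mathbf G_\star=1+c_0\mathbf D_\star^2$, its action is
$$
\mathcal E+\sigma\,\mathrm{Tr}\ln\mathcal G_\star+\mathrm{Tr}\,\mathcal G_\star\mathbf G_\star^{-1}\mathbf M_\star+O\big((\sigma+|\Phi|^2+|\Psi|^2)^2\big).
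$$
Here a star denotes evaluation at $\mathcal G_\star$. Varying the third term gives the Klein–Gordon and Dirac operators of Ref. [3], now on an explicit background.

## 4. A geometric phase transition on cell complexes

Consider a complex of dimension at least two with $B_1\ne0$ and $B_2\ne0$. Its cochains have the Hodge decomposition
$$
C^n=\mathrm{im}\,B_n^\dagger\ \oplus\ (\ker B_n\cap\ker B_{n+1}^\dagger)\ \oplus\ \mathrm{im}\,B_{n+1}.
$$
With missing boundary matrices set to zero, define
$$
\mathcal G_{\star,n}=y(c_0B_n^\dagger B_n)\,x(c_0B_{n+1}B_{n+1}^\dagger),\qquad
\mathcal S_\star=-\mathrm{Tr}\,\mathcal G_\star,\qquad \lambda_{\max}=\max_n\|B_n\|^2 .
$$

**Theorem 2.**

(i) *For every $c_0>0$, the metric $\mathcal G_\star$ is a stationary point of (1), with action $\mathcal S_\star$. It is the unique minimizer among metrics that preserve the Hodge decomposition.*

(ii) *If $c_0\lambda_{\max}\le1$, it is the unique minimizer among all metrics.*

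(iii) *If $\lambda$ and $\mu$ are nonzero eigenvalues of $B_1B_1^\dagger$ and $B_2B_2^\dagger$ respectively, then*
$$
\mathcal E\le\mathcal S_\star-(1+c_0\lambda)^{-2}+\chi(c_0\lambda)+\chi(c_0\mu).
$$

*Consequently $\mathcal E<\mathcal S_\star$ for all large $c_0$, and $\mathcal E(c_0)$ fails to be analytic at a finite coupling $c_*\ge1/\lambda_{\max}$.*

The proof is in Appendix C. By (i), every metric that does better than $\mathcal G_\star$ mixes different Hodge sectors. The metrics used to prove (iii) mix a gradient mode with a curl mode on the edges. A single filled triangle already has this transition, whereas by Eq. (9) no network has it.

## 5. The continuum limit

### 5.1. Networks approximating a manifold

Let $(\mathcal M,g)$ be a smooth, closed, connected Riemannian four-manifold of unit volume. Let $\nabla$ be a smooth unitary connection on a Hermitian bundle of rank $r$. Write $[\nabla_\mu,\nabla_\nu]=-\mathrm iF_{\mu\nu}$ and $\Delta=\nabla^*\nabla$.

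For large $N$, the manifold can be divided into $N$ regions of volume $1/N$ and diameter $O(N^{-1/4})$ [14, Theorem 2]. Place one node in each region and join the
$$
N_1=\lfloor \pi^2N^{3/2}/4\rfloor
$$
closest pairs, breaking ties arbitrarily. Let $U_{ji}$ be parallel transport along the shortest geodesic. Given a length $\ell$, set
$$
c_0=\frac{24\,\ell^2}{\pi^2N^{1/4}} .
$$

The network is unweighted, and $N$, $N_1$ and $c_0$ do not depend on $(\mathcal M,g)$. The geometry is recorded in the wiring, and $\mathcal G$ is determined by minimization.

### 5.2. The Einstein–Hilbert and Yang–Mills actions

Let $\chi_k=\int_0^\infty z^k\chi(z)\,dz$, which is positive by Eq. (8).

**Theorem 3.** *As $N\to\infty$, uniformly for $N^{-1/32}\le\ell\le1$,*
$$
\mathcal E+rN_1=-\mathrm{Tr}\,\chi(\ell^2\Delta)+O(N^{-1/8}\ell^{-5}). \tag{10}
$$
*In particular, for $\ell=N^{-1/56}$,*
$$
\begin{aligned}
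\mathcal E={}&-rN_1-\frac{r\chi_1}{16\pi^2\ell^4}
-\frac{r\chi_0}{96\pi^2\ell^2}\int_{\mathcal M}R
+\frac1{192\pi^2}\int_{\mathcal M}\mathrm{tr}\,F_{\mu\nu}F^{\mu\nu}\\
&-\frac r{5760\pi^2}\int_{\mathcal M}\big(5R^2-2R_{\mu\nu}R^{\mu\nu}+2R_{\mu\nu\alpha\beta}R^{\mu\nu\alpha\beta}\big)+O(\ell^2).
\end{aligned}\tag{11}
$$
*The integrals use the Riemannian volume, and the error constants depend on $(\mathcal M,g,\nabla)$.*

The proof is in Appendix D.

The first two terms of Eq. (11) are the same for all geometries. The third is the Euclidean Einstein–Hilbert action $-(16\pi G_N)^{-1}\int R$, with Newton constant
$$
G_N=\frac{6\pi\ell^2}{r\chi_0}>0 .
$$
The fourth is the Yang–Mills action with its physical sign.

After the two constants are subtracted, $\ell^2\mathcal E$ converges to a negative multiple of $\int R$. By Hilbert's theorem [15, Ch. 4], the stationary points of this limit at unit volume are exactly the solutions of the Einstein equations
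$$
R_{\mu\nu}-\tfrac14Rg_{\mu\nu}=0 .
$$

Along this limit $c_0\|B_1\|^2$ grows at least like $\ell^2N^{1/4}$. It is therefore a strong-coupling limit, and it needs Theorem 1 outside the convex regime. The exponential decay of $\chi$ is what suppresses the modes at the scale of the edges.

## 6. Conclusions

On a network, the quantum relative entropy action has a unique and explicit ground state, and eliminating the metric turns it into a spectral action. Its dependence on the wiring gives the Einstein–Hilbert action, and its dependence on the link variables gives the Yang–Mills action. Adding 2-cells produces a phase transition.

These results have definite limits. They are Euclidean, and matter fields and $\sigma>0$ are treated only as small perturbations. Theorem 3 concerns the value of the action on networks that approximate a manifold. It does not assert that minimizing over all wirings selects such networks. The value of $c_*$ and the optimal metrics beyond it also remain to be determined.

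## References

[1] Bekenstein J D 1973 Black holes and entropy *Phys. Rev. D* **7** 2333

[2] Jacobson T 1995 Thermodynamics of spacetime: the Einstein equation of state *Phys. Rev. Lett.* **75** 1260

[3] Bianconi G 2024 Quantum entropy couples matter with geometry, arXiv:2404.08556

[4] Bianconi G 2021 The topological Dirac equation of networks and simplicial complexes *J. Phys. Complex.* **2** 035022

[5] Bianconi G 2025 Gravity from entropy *Phys. Rev. D* **111** 066001

[6] Bianconi G 2026 Λ-Gravity from Entropy, arXiv:2610.34496

[7] Thattarampilly U, Zheng Y and Kakkat V 2026 Spherically symmetric black holes in Gravity from Entropy and spontaneous emission, arXiv:2602.13694

[8] Chamseddine A H and Connes A 1997 The spectral action principle *Commun. Math. Phys.* **186** 731

[9] Chamseddine A H, Connes A and van Suijlekom W D 2018 Entropy and the spectral action, arXiv:1809.02944

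[10] Filk T 2000 Random graph gauge theories as toy models for non-perturbative string theories, arXiv:hep-th/0010126

[11] Kelly C, Trugenberger C and Biancalana F 2021 Convergence of combinatorial gravity, arXiv:2102.02356

[12] Burago D, Ivanov S and Kurylev Y 2013 A graph discretization of the Laplace–Beltrami operator, arXiv:1301.2222

[13] Burago D, Ivanov S, Kurylev Y and Lu J 2020 Approximations of the connection Laplacian spectra, arXiv:2012.09997

[14] Gigante G and Leopardi P 2015 Diameter bounded equal measure partitions of Ahlfors regular metric measure spaces, arXiv:1510.05236

[15] Besse A L 1987 *Einstein Manifolds* (Berlin: Springer)

[16] Lieb E H and Ruskai M B 1974 Some operator inequalities of the Schwarz type *Adv. Math.* **12** 269

[17] Bhatia R 1997 *Matrix Analysis* (New York: Springer)

[18] Estrada R, Gracia-Bondía J M and Várilly J C 1998 On summability of distributions and spectral geometry *Commun. Math. Phys.* **191** 219

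[19] Vassilevich D V 2003 Heat kernel expansion: user's manual *Phys. Rep.* **388** 279

## Appendix A. Derivation of the equations of motion

All integrals over $t$ run from 0 to 1. We write $\|\cdot\|$ for the operator norm and $\|\cdot\|_2$ for the Hilbert–Schmidt norm.

### A.1. Two representations of the coupling term

Write $J_b=J_0+J_1$ for the two terms in Eq. (2). Put
$$
Z=bXb^\dagger=Y^{1/2}\tilde uY^{1/2},\qquad M=Y+tZ=Y^{1/2}\tilde T^{-1}Y^{1/2}.
$$
From $\ln(1+u)=\int uT\,dt$ we get
$$
J_0=\int\mathrm{Tr}\,Xb^\dagger M^{-1}bX\,dt,\qquad
J_1=\int\mathrm{Tr}\,\frac{Y-YM^{-1}Y}{t}\,dt=\int\mathrm{Tr}\,(Z-tZM^{-1}Z)\,dt. \tag{A.1}
$$
In particular, $J_b$ is smooth on $X\ge0$, $Y>0$.

Next suppose that $X=\sum_jv_jv_j^\dagger$ and $Y=\sum_jf_jf_j^\dagger$, where the $f_j$ form a basis of $\mathcal H_1$. Suppose also that $bv_j=s_jf_j$ with $s_j\geq0$ for $j\le m$, and $bv_j=0$ for $j>m$. Then $f_j^\dagger M^{-1}f_k=\delta_{jk}/(1+ts_j^2)$, with $s_j=0$ for $j>m$. Hence Eq. (A.1) gives
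$$
J_b=\sum_{j\le m}\big(|v_j|^2+|f_j|^2\big)\ln(1+s_j^2). \tag{A.2}
$$
Every pair $X,Y>0$ has such a representation. Take a singular value decomposition $d\xi_j=s_j\zeta_j$ and set $v_j=X^{1/2}\xi_j$, $f_j=Y^{1/2}\zeta_j$.

### A.2. First and second variations

Vary along a straight line with
$$
\dot X=X^{1/2}EX^{1/2},\qquad \dot Y=Y^{1/2}E'Y^{1/2},
$$
where $E,E'$ are Hermitian. Then $\dot M=Y^{1/2}(E'+t\,dEd^\dagger)Y^{1/2}$. Put $\Theta=dE-E'd$.

We use the identities behind the joint convexity of $P^\dagger M^{-1}P$ [16]. If $P$ and $M$ vary linearly and $V=M^{-1}P$, the first two derivatives of $\mathrm{Tr}\,P^\dagger M^{-1}P$ are
$$
2\,\mathrm{Re}\,\mathrm{Tr}\,V^\dagger\dot P-\mathrm{Tr}\,V^\dagger\dot MV
\qquad\text{and}\qquad 2\|M^{-1/2}(\dot P-\dot MV)\|_2^2 .
$$
In the two cases that occur in Eq. (A.1),
$$
\begin{aligned}
P&=bX:& V&=Y^{-1/2}\phi X^{1/2},& \dot P-\dot MV&=Y^{1/2}\Theta TX^{1/2},\\
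P&=Y:& V&=Y^{-1/2}\tilde TY^{1/2},& \dot P-\dot MV&=-tY^{1/2}\Theta Td^\dagger Y^{1/2}.
\end{aligned}
$$

The first derivatives give
$$
\dot{\mathcal S}=\mathrm{Tr}\,E(X\ln X+\mathcal T_0)+\mathrm{Tr}\,E'(Y\ln Y-\mathcal T_1), \tag{A.3}
$$
which proves Eqs. (3) and (4). The second derivatives give
$$
\ddot J_0=2\int\|\tilde T^{1/2}\Theta TX^{1/2}\|_2^2\,dt,\qquad
\ddot J_1=-2\int t\,\|\tilde T^{1/2}\Theta Td^\dagger Y^{1/2}\|_2^2\,dt. \tag{A.4}
$$
Since $d^\dagger Y^{1/2}=X^{1/2}b^\dagger$, it follows that $J_b$ is convex when $\|b\|\le1$.

By the Daleckii–Krein formula [17, Ch. V], the second derivative of $\mathrm{Tr}\,h(X)$, in an eigenbasis of $X$, is
$$
H_X(E)=\sum_{i,j}x_ix_j\frac{\ln x_i-\ln x_j}{x_i-x_j}|E_{ij}|^2 . \tag{A.5}
$$
Equal eigenvalues are treated by continuity. The form $H_Y(E')$ is defined in the same way.

## Appendix B. Proof of Theorem 1

Fix $0<\epsilon<1/2$. Since $J_b\ge0$ and $h(x)\to\infty$ as $x\to\infty$, the action attains its minimum on
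$$
\Omega_\epsilon=\{X\ge0,\ Y\ge\epsilon\}.
$$
Let $(X,Y)$ be any minimizer. If $Xn=0$ for a unit vector $n$, adding $\delta\,nn^\dagger$ to $X$ changes the action by $\delta\ln\delta+O(\delta)$, which is negative for small $\delta$. Hence $X>0$, and Eq. (3) holds.

We shall show that $(X,Y)$ is an interior point with positive definite Hessian, and then use symmetry. We write
$$
\kappa=\ln(1+u),\qquad q=\frac u{1+u}=\int\phi^\dagger\phi\,dt,\qquad w=\kappa-q=\int t\,u^2T^2\,dt .
$$

### B.1. A bound on the weighted derivative

We claim that $u\le1/e$, whatever the size of $b$.

Take a singular triple $d\xi=s\zeta$ with $s>0$, and the corresponding vectors $v,f$ in Eq. (A.2). Put $\alpha=|v|^2$ and $\beta=|f|^2$, and rescale this one mode:
$$
X_a=X+(a-1)vv^\dagger,\qquad Y_a=Y+(a-1)ff^\dagger .
$$
By Eq. (A.2), for $a>0$ the action equals
$$
\varphi(a)=\mathrm{Tr}\,h(X_a)+\mathrm{Tr}\,h(Y_a)+J_b(X,Y)+(a-1)(\alpha+\beta)\ln(1+s^2).
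$$
This expression is continuous at $a=0$.

Values $a>1$ are admissible, so $\varphi'(1)\ge0$. For $a\le1$ we have $X_a\ge aX$ and $Y_a\ge aY$. Operator monotonicity of the logarithm then gives
$$
\varphi'(a)\ge\varphi'(1)+(\alpha+\beta)\ln a .
$$
Integrating, we find $\varphi(1)-\varphi(0)\ge-(\alpha+\beta)$.

Let $n$ be a unit vector spanning $\ker Y_0$. By rank-one interlacing, the other eigenvalues of $Y_0$ are at least $\epsilon$. So $(X_0,Y_0+nn^\dagger)$ lies in $\Omega_\epsilon$. Its action is $\varphi(0)-1$, by Eq. (A.2) with $(v,f,s)$ replaced by $(0,n,0)$. Minimality gives $\varphi(1)-\varphi(0)\le-1$. Therefore
$$
\alpha+\beta\ge1 .
$$

Now take the expectation of Eq. (3) in $\xi$, with $\kappa$ and $q$ evaluated at $s^2$:
$$
q\le q(\alpha+\beta)=\langle\xi,(-X\ln X-\kappa X)\xi\rangle\le\max_{x>0}(-x\ln x-\kappa x)=e^{-1-\kappa}.
$$
This says $s^2\le1/e$, as claimed.

As scalar functions of $u$, the quantities $q$, $w$ and $u/\kappa$ increase, while $q/\kappa$ decreases. Evaluating them at $u=1/e$ gives
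$$
q\le0.27,\qquad w\le0.045,\qquad 0.858\,\kappa\le q\le\kappa,\qquad u\le1.18\,\kappa . \tag{B.1}
$$
The same bounds hold for the corresponding functions of $\tilde u$.

### B.2. Bounds on the metric

Using $T=1-tuT$, we can write
$$
\mathcal T_0=\int\Big(\frac{X-TXT}{t}+\phi^\dagger Y\phi\Big)dt .
$$
Since $\|T\|\le1$, this has nonnegative expectation in a top eigenvector of $X$. So Eq. (3) gives $X\le1$.

Let $n$ be a unit eigenvector of $Y$ with eigenvalue $y$. Taking $E'=nn^\dagger$ in Eq. (A.3) gives
$$
y\ln y\ge\langle n,\mathcal T_1n\rangle,\qquad\text{with equality if }y>\epsilon. \tag{B.2}
$$
By Eq. (B.1) and $X\le1$, we have $-0.045\|Y\|\le\mathcal T_1\le0.27$. Since $y-1\le y\ln y$, it follows that $\|Y\|\le1.27$. Every eigenvalue then satisfies $-y\ln y<0.058$. Thus either $y>0.94$ or $y<0.02$.

Suppose that $y<0.02$, and raise this eigenvalue to 1. The terms of the action change as follows.

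- $\mathrm{Tr}\,h(Y)$ changes by $-1+y-y\ln y<-0.9$.
- $J_0$ does not increase, by Eq. (A.1).
- $J_1$ increases by at most $\|Z\|\le1.27/e<0.5$. Indeed, the matrix $Z-tZM^{-1}Z$ stays between $0$ and $Z$ and changes by a positive semidefinite matrix of rank at most one.

The total change is negative, a contradiction. Hence $Y>0.94$, and the minimizer is an interior stationary point.

### B.3. An operator inequality

For $\theta>0$ let $p_\theta(x)=-x\ln x/(\theta+2x)$. We use the implication
$$
\{\kappa,X\}+\theta\kappa\le-X\ln X\quad\Longrightarrow\quad\kappa\le p_\theta(X). \tag{B.3}
$$
To prove it, put $A=X+\theta/2$. The hypothesis says that $Q=\{p_\theta(X)-\kappa,A\}\ge0$. Then
$$
p_\theta(X)-\kappa=\int_0^\infty e^{-aA}Qe^{-aA}\,da\ge0 .
$$

Equation (3), with $X\le1$ and $Y\ge0.94$, gives
$$
-X\ln X\ge\{\kappa,X\}+0.94\,q-w=\{\kappa,X\}+1.94\,q-\kappa\ge\{\kappa,X\}+0.66\,\kappa .
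$$
So $\phi^\dagger\phi\le u\le1.18\,p_{0.66}(X)$. Using $0.66+2x\ge2\sqrt{1.32\,x}$ and $-x^{3/2}\ln x\le2/(3e)$, we obtain
$$
\|\phi X\phi^\dagger\|=\|X^{1/2}\phi^\dagger\phi X^{1/2}\|\le\frac{1.18}{3e\sqrt{1.32}}<0.13 .
$$

Inserting this bound in Eq. (B.2) improves the upper bound on $Y$ to 1.13. Inserting it in Eq. (3) gives
$$
-X\ln X\ge\{\kappa,X\}+0.94\,q-0.065\,u\ge\{\kappa,X\}+0.72\,\kappa .
$$
Applying Eq. (B.3) once more, we arrive at
$$
0.94\le Y\le1.13,\qquad 0\le q\le p_{0.72}(X). \tag{B.4}
$$

### B.4. Positivity of the Hessian

Define the norm
$$
\|\Xi\|_*^2=2\int t\,\|\tilde T^{1/2}\Xi\tilde T\|_2^2\,dt .
$$
By Eqs. (A.4) and (B.4), we have $\ddot J_0\ge0$ and
$$
-\ddot J_1\le1.13\,\|dEd^\dagger-E'\tilde u\|_*^2 . \tag{B.5}
$$

*The edge term.* Every weight in $H_Y$ is at least the smallest eigenvalue of $Y$. Hence
$$
\|E'\tilde u\|_*^2\le2\,\mathrm{Tr}\,E'w(\tilde u)E'\le0.09\,\|E'\|_2^2\le0.1\,H_Y(E').
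$$

*The node term.* In an eigenbasis of $u$ we have $tT_iT_j(T_i+T_j)=\partial_t(t^2T_iT_j)$. With $p=p_{0.72}$, this gives
$$
\|dEd^\dagger\|_*^2=\sum_{i,j}|E_{ij}|^2u_iu_j\int tT_iT_j(T_i+T_j)\,dt=\mathrm{Tr}(qEqE)\le\mathrm{Tr}\big(p(X)Ep(X)E\big).
$$

Compare the last expression with Eq. (A.5) in an eigenbasis of $X$. Put $x_i=e^{-\nu_i}$ and $\psi(\nu)=-1/[2(0.72+2e^{-\nu})]$. Terms with $\nu_i=0$ or $\nu_j=0$ vanish. For the others, the ratio of the two weights is
$$
\frac{\psi(\nu_i)-\psi(\nu_j)}{1/\nu_i-1/\nu_j}=\Big(\frac{\nu}{0.72\,e^{\nu/2}+2e^{-\nu/2}}\Big)^2
$$
for some $\nu$ between $\nu_i$ and $\nu_j$, by Cauchy's mean value theorem.

With $\nu_0=\ln(25/9)<1.05$, the denominator inside the square satisfies
$$
2.4\cosh\frac{\nu-\nu_0}2\ \ge\ 2.4+0.3(\nu-\nu_0)^2\ \ge\ 1.18(\nu-\nu_0)+1.239\ \ge\ 1.18\,\nu .
$$
Since $1.18^{-2}<0.72$, we conclude that $\|dEd^\dagger\|_*^2\le0.72\,H_X(E)$.

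The triangle and Cauchy–Schwarz inequalities in Eq. (B.5) now give
$$
-\ddot J_1\le1.13\,(0.72+0.1)\,(H_X+H_Y).
$$
Therefore
$$
\ddot{\mathcal S}\ge0.07\,\big(H_X(E)+H_Y(E')\big),
$$
and the Hessian is positive definite.

### B.5. Symmetry and uniqueness

Pairs of unitaries with $U_1b=bU_0$ preserve the action through
$$
(X,Y)\mapsto(U_0XU_0^\dagger,\ U_1YU_1^\dagger).
$$
These pairs form a connected group. It is the product of the unitary groups of the eigenspaces of $b^\dagger b$ and of $\ker b^\dagger$.

The orbit of our minimizer is thus a connected set of stationary points. A stationary point with positive definite Hessian is isolated, so the orbit is a single point. It follows that $X$ is a function of $b^\dagger b$ and $Y$ a function of $bb^\dagger$. By Sec. 3.1, $X=x(b^\dagger b)$ and $Y=y(bb^\dagger)$.

Each nonzero singular value contributes $-1-\chi(z)$ to the action, and each zero mode contributes $-1$. Since $\chi(0)=1$, the total is $-\dim\mathcal H_1-\mathrm{Tr}\,\chi(b^\dagger b)$. Every positive definite pair lies in some $\Omega_\epsilon$, so the theorem follows. ∎

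## Appendix C. Proof of Theorem 2

Put $b_n=\sqrt{c_0}\,B_n^\dagger$. Since $\mathbf d^2=0$, the operators $\mathbf d^\dagger\mathbf d$ and $\mathbf d\mathbf d^\dagger$ have orthogonal ranges. Therefore
$$
\mathcal S=\mathrm{Tr}\,h(\mathcal G)+\sum_nJ_{b_n}(\mathcal G_{n-1},\mathcal G_n). \tag{C.1}
$$

**(i)** At $\mathcal G_\star$, the matrices $\mathcal T_0,\mathcal T_1$ belonging to $b_n$ are diagonal in its singular vectors. They vanish on $\ker b_n$ and $\ker b_n^\dagger$ respectively. By Eq. (A.3), stationarity reduces to Eq. (5), which holds.

If $\mathcal G$ preserves the Hodge decomposition, Eq. (C.1) splits into independent parts. These are actions of the form (2) for the maps $b_n:\mathrm{im}\,b_n^\dagger\to\mathrm{im}\,b_n$, together with $\mathrm{Tr}\,h$ on the harmonic spaces. Theorem 1 then gives the unique minimizer and its action.

**(ii)** If $c_0\lambda_{\max}\le1$, every $J_{b_n}$ is convex by Eq. (A.4). So $\mathcal S$ is strictly convex, and its stationary point is the unique minimizer.

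**(iii)** Put $z=c_0\lambda$ and $z'=c_0\mu$. Choose unit singular vectors with
$$
b_1\xi=\sqrt z\,\zeta,\qquad b_2\xi'=\sqrt{z'}\,\zeta' .
$$
Here $\zeta$ and $\xi'$ are orthogonal vectors in $C^1$. The span of these four vectors is invariant under all the $b_n$ and their adjoints. It contributes $-2-\chi(z)-\chi(z')$ to $\mathcal S_\star$.

Keep $\mathcal G_\star$ on the orthogonal complement. On the span use
$$
\mathcal G=a\,\xi\xi^\dagger+a\,\zeta\zeta^\dagger+vv^\dagger+\zeta'\zeta'^\dagger,\qquad v=\sqrt{1-a}\,\zeta+\delta\,\xi',
$$
with $0<a<1$ and $\delta>0$. This metric is positive definite and preserves the degree. By Eq. (A.2), its coupling terms are
$$
2a\ln(1+z)+(1+|v|^2)\ln(1+\delta^2z').
$$

As $\delta\to0$, its eigenvalues tend to $a,1,0,1$. Its action therefore tends to $-2+h(a)+2a\ln(1+z)$. For $a=(1+z)^{-2}$ this equals $-2-(1+z)^{-2}$, which proves (iii).

By Eq. (8), $\mathcal E<\mathcal S_\star$ for all large $c_0$. Thus $c_*=\inf\{c_0:\mathcal E<\mathcal S_\star\}$ is finite, and by (ii) it is at least $1/\lambda_{\max}$. The function $\mathcal S_\star$ is analytic and equals $\mathcal E$ below $c_*$. If $\mathcal E$ were analytic at $c_*$, the two would agree in a neighbourhood of $c_*$, contrary to its definition. ∎

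## Appendix D. Proof of Theorem 3

### D.1. Comparison of eigenvalues

Let $\lambda_1\le\lambda_2\le\dots$ be the eigenvalues of $\Delta$. We use Theorem 2 of Ref. [13], which in dimension four and for equal weights states the following.

Suppose that each region has volume $1/N$ and lies within distance $\varepsilon$ of its node. Join the nodes at distance less than $\rho'$, where $\rho'$ is sufficiently small and $\varepsilon<\rho'/4$. Let $\tilde\lambda_k$ be the eigenvalues of $24B_1B_1^\dagger/(\pi^2N\rho'^6)$ for this network. If $k\le rN$ and $\lambda_k<1/(16\rho'^2)$, then
$$
|\tilde\lambda_k-\lambda_k|\le C\Big(\rho'+\frac\varepsilon{\rho'}+\rho'\sqrt{\lambda_k}\Big)\lambda_k+C\Big(\rho'+\frac\varepsilon{\rho'}\Big). \tag{D.1}
$$

Put $\rho=N^{-1/8}$, so that $\varepsilon=O(\rho^2)$. The number of nodes in a ball of radius $\rho'$ lies between $N$ times the volumes of the concentric balls of radii $\rho'-\varepsilon$ and $\rho'+\varepsilon$. For $\rho/2\le\rho'\le2\rho$, the number of pairs at distance less than $\rho'$ is therefore
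$$
\tfrac{\pi^2}4N^2\rho'^4\,(1+O(\rho)).
$$

For a large constant $K$, our network consequently lies between the networks with $\rho'=\rho(1\pm K\rho)$. Adding edges increases $B_1B_1^\dagger$ as a quadratic form. Hence Eq. (D.1) holds for our network with $\rho'$ replaced by $\rho$ and a larger $C$, at least for $\lambda_k\le1/\rho$.

### D.2. Comparison of traces

Let $z_k=\ell^2\lambda_k$, and let $\tilde z_k=\ell^2\tilde\lambda_k$ be the eigenvalues of $c_0B_1B_1^\dagger$. Let $k_0$ be the last index with $\lambda_k\le1/\rho$. By Weyl's law, $k_0<rN$ and $\lambda_{k_0}\ge1/(2\rho)$ for large $N$.

For $k\le k_0$ and large $N$, Eq. (D.1) gives
$$
|\tilde z_k-z_k|\le C\rho\,\ell^{-1}(1+z_k^{3/2}),\qquad \tilde z_k\ge z_k/2-1 .
$$
Using Eq. (8) and the bound $\mathrm{Tr}\,e^{-s\Delta}\le Cs^{-2}$ for $s\le1$, we get
$$
\sum_{k\le k_0}|\chi(\tilde z_k)-\chi(z_k)|\le C\rho\,\ell^{-1}\sum_ke^{-z_k/4}\le C\rho\,\ell^{-5}.
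$$

The terms with $k>k_0$ in the two traces sum to at most
$$
C(N+\ell^{-4})\,e^{-\ell^2/(4\rho)}.
$$
Since $\ell^2/\rho\ge N^{1/16}$, this decays faster than any power of $N$. Together with Eq. (9), this proves Eq. (10).

### D.3. Expansion in the curvature

By Sec. 3.1, $\chi$ is the restriction to $[0,\infty)$ of a Schwartz function. For such functions the spectral action in four dimensions has the expansion [8, 18]
$$
\mathrm{Tr}\,\chi(\ell^2\Delta)=\chi_1a_0\,\ell^{-4}+\chi_0a_2\,\ell^{-2}+\chi(0)\,a_4+O(\ell^2).
$$
The heat coefficients of $\nabla^*\nabla$ at unit volume are [19]
$$
16\pi^2a_0=r,\qquad 16\pi^2a_2=\frac r6\int_{\mathcal M}R,
$$
$$
16\pi^2a_4=\int_{\mathcal M}\Big[\frac r{360}\big(5R^2-2R_{\mu\nu}R^{\mu\nu}+2R_{\mu\nu\alpha\beta}R^{\mu\nu\alpha\beta}\big)-\frac1{12}\mathrm{tr}\,F_{\mu\nu}F^{\mu\nu}\Big].
$$

For $\ell=N^{-1/56}$ we have $N^{-1/8}\ell^{-5}=\ell^2$. Substituting in Eq. (10) and using $\chi(0)=1$ gives Eq. (11). ∎
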